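\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\title{\bf Response of a Kerr--Newman black hole to a dynamical tidal perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We obtain the response of a Kerr--Newman black hole to coupled gravitational and electromagnetic tidal fields, for every multipole and to all orders in the frequency. The black hole may be non-extremal or extremal, with any charge $0<|Q|<M$. The response is a product of Gamma functions and convergent infinite products. It is the same for both signs of the spin-weight, up to an explicit normalization. From it we determine where the Love numbers first become non-zero: at order $\omega$ if $am\neq0$, at order $\omega^2$ if $am=0$ and the black hole is non-extremal, and at order $\omega^{2l+2}$ for an axisymmetric tide on an extremal black hole. In all three cases they run logarithmically, with a coefficient given by a single closed formula. We also give the full response, including dissipation, at linear order in the frequency. The Kerr black hole is recovered as $Q\to0$.
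\end{abstract}

\section{Introduction}

Gravitational waves from compact binaries carry information on how each body reacts to the field of its companion~\cite{FH}. For a black hole (BH), general relativity fixes this reaction in terms of mass, spin and charge. It is described by a response function, whose real part gives the tidal Love numbers (TLNs) and whose imaginary part measures dissipation. The static TLNs of Schwarzschild and Kerr BHs are zero~\cite{BP,DN,LC,Chia,CDI}, so their linear conservative response is a purely dynamical effect.

Bhatt, Chakraborty and Bose~\cite{BCB} studied this effect for non-extremal and extremal Kerr BHs, for generic spin-weight $s$ and at linear order in the frequency $\omega$. Using a near-zone Teukolsky equation, they found non-zero TLNs for non-axisymmetric tides, vanishing TLNs for axisymmetric tides, and a difference between $s$ and $-s$. More is now known for neutral BHs. The Kerr response has been extracted from the Mano--Suzuki--Takasugi (MST) solutions~\cite{MST} through a near-far factorization of the scattering amplitude~\cite{IZ,SZI,Bautista}. It has been studied at extremality~\cite{PR} and matched to effective field theory at linear order in $\omega$~\cite{CSHS}. An exact relation between the responses at the two horizons is given in Ref.~\cite{Vanhove}, and an all-order closed form for the Schwarzschild case in Ref.~\cite{Solon}.

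Much less is known for the Kerr--Newman (KN) BH, whose gravitational and electromagnetic perturbations are coupled~\cite{Chandra}. Hintz~\cite{Hintz} recently separated these equations. The separation has been used to study radiative amplitudes~\cite{Motohashi} and the renormalized angular momentum~\cite{Unlocked}, and to show that the \emph{static} KN Love numbers vanish~\cite{CKPS}. Without rotation, Garcia-Saenz~\cite{GS} obtained the leading dynamical running of the axial Reissner--Nordstr\"om TLNs. To our knowledge, the dynamical TLNs of the coupled system with both spin and charge have not been computed.

Here we extend the results of Ref.~\cite{BCB} from Kerr to KN, and from linear order to all orders in $\omega$, without a near-zone approximation. The exact response is Eq.~\eqref{exact}. The first non-zero TLNs are Eqs.~\eqref{love1}, \eqref{love2} and \eqref{love3}. They show that the axisymmetric TLNs do not remain zero at higher order.

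Section~\ref{sec:def} sets up the equations and defines the response. Section~\ref{sec:nonext} treats non-extremal BHs and Section~\ref{sec:ext} extremal ones. The results are collected in Section~\ref{sec:concl}, and three appendices contain the longer calculations.

{\em Notation and conventions} --- Units are $G=c=1$, and the Newman--Penrose conventions are those of Ref.~\cite{Chandra}. Fields vary as $e^{-i\omega t+im\phi}$ with $\omega>0$. We assume $a^2+Q^2\le M^2$ and $0<|Q|<M$. We write $\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-)$ and
\begin{gather*}
q=Q/M,\qquad \delta=1-q^2,\qquad L=r_+-r_-,\qquad \epsilon=2M\omega,\qquad \Omega=2i\omega/\delta,\\
K=(r^2+a^2)\omega-am=\omega\Delta+\epsilon(r-M)+K_0,\qquad K_0=(2M^2-Q^2)\omega-am .
\end{gather*}
We exclude the superradiant threshold $K(r_+)=0$. The digamma function is $\psi$, and $(\alpha)_n$ is the Pochhammer symbol.

\section{Response of a charged black hole in an external tidal field}\label{sec:def}

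\subsection{The coupled equations and their separation}

Let $z=r-ia\cos\theta$, $b=ia\sin\theta$, $r_Q=Q^2/M$ and $\Theta=m\csc\theta-a\omega\sin\theta$. Define
\begin{gather*}
\mathcal D=\partial_r-iK/\Delta,\qquad \mathcal D'=\Delta\partial_r+iK+4(r-M),\\
\mathcal L=\partial_\theta-\Theta-\cot\theta,\qquad \mathcal L'=\partial_\theta+\Theta+2\cot\theta,\\
\mathsf P=\begin{pmatrix}-\mathcal L'&\mathcal D\\ \mathcal D'&\mathcal L\end{pmatrix},\quad
\mathsf P'=\begin{pmatrix}-\mathcal L&\mathcal D\\ \mathcal D'&\mathcal L'\end{pmatrix},\quad
\mathsf X=\begin{pmatrix}b&1\\-\Delta&b\end{pmatrix},\quad
\mathsf X'=\begin{pmatrix}-b&1\\-\Delta&-b\end{pmatrix},
\end{gather*}
and $\sigma=\mathrm{diag}(1,-1)$. In the gauge $\phi_0=\phi_2=0$, the perturbations are described by
\[
u=(\Psi_0,\ \sqrt2\,z\Psi_1),\qquad v=2Mz^{-2}\,(\kappa_{\rm NP}/\sqrt2,\ \bar z\,\sigma_{\rm NP}),
\]
where $\kappa_{\rm NP}$ and $\sigma_{\rm NP}$ are spin coefficients. They obey Chandrasekhar's equations (Ref.~\cite{Chandra}, Chapter 11),
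\begin{equation}\label{chandra}
\Big(\mathsf P+\frac3z\mathsf X\Big)u=\mathsf Vv,\qquad
\Big(\mathsf P'+\frac3z\mathsf X'\Big)v=\frac{M\bar z}{z^2}(3-\sigma)u,
\end{equation}
with $\mathsf V=3(1-r_Q/\bar z)+r_Qz\,\sigma/\bar z^2$.

These equations separate after multiplication by a matrix integrating factor~\cite{Hintz}. Appendix~\ref{app:sep} verifies the following form of that result. The invertible combinations
\begin{equation}\label{tilde}
\tilde u=\Big(1-\frac{r_Q}{z}\Big)u+\frac{q^2}{\bar z}\mathsf X'v,\qquad
\tilde v=\Big(1-\frac{r_Q}{\bar z}\Big)v-\frac1z\mathsf Xu
\end{equation}
admit the solutions $\tilde u=(-qR_2S_2,\,R_1S_1)$ and $\tilde v=(R_2S_1,\,R_1S_2/q)$. The angular functions satisfy
\begin{equation}\label{angular}
\begin{pmatrix}\beta&-q\hat{\mathcal L}'\\ q\hat{\mathcal L}&-\beta\end{pmatrix}
\begin{pmatrix}S_1\\S_2\end{pmatrix}=\lambda\begin{pmatrix}S_1\\S_2\end{pmatrix},
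\qquad \beta=\frac32+\frac{2q^2a\omega}{\delta}\cos\theta ,
\end{equation}
where a hat replaces $\omega$ by $\omega(1+q^2)/\delta$. This problem is self-adjoint. Its eigenvalues obey (Appendix~\ref{app:lin})
\begin{equation}\label{lambda}
\lambda^2=\lambda_0^2-q^2\varrho\Big[1+\frac{\kappa^2}{l(l+1)}\Big]+\mathcal O(\omega^2),
\end{equation}
where
\[
\lambda_0=\pm\sqrt{\tfrac94+q^2(l-1)(l+2)},\qquad \kappa=\lambda_0-\tfrac12,\qquad \varrho=\frac{2am\omega}{\delta}.
\]
For each $l\ge2$ there are two families. As $Q\to0$, the lower sign becomes the gravitational perturbation ($\kappa=-2$) and the upper sign the electromagnetic one ($\kappa=1$). For $l=1$ only the upper sign occurs.

We pass to ingoing coordinates by setting
\[
(R_1,R_2)=e^{-i\int K\,dr/\Delta}\,\big(U/\Delta,\ Z/(q^2\Delta^2)\big).
\]
The radial equations become
\begin{equation}\label{radial}
\begin{aligned}
\partial_rZ&=(\lambda-G)U-q^2\Omega Z,\\
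\Delta\,\partial_rU&=\big[\Omega\Delta+(2\varsigma-1+2i\epsilon)(r-M)+2iK_0\big]U+q^{-2}(\lambda+G)Z,
\end{aligned}
\end{equation}
with $G=\varsigma+q^2[\Omega(r-M)+i\epsilon]$ and $\varsigma=3/2$. The negative spin-weights, which include $\Psi_4$, obey the same system with the same $\lambda$ and $\varsigma=-3/2$. For either sign, the ingoing solution is the one for which $(Z,U)$ is smooth at $r_+$.

\subsection{The tidal response function}

A static field of spin-weight $s$ behaves at large distance as $r^{l-s}(1+F\,r^{-2l-1})$, and $F$ is the response. At non-zero frequency, the two powers are replaced by the two Floquet solutions of Eq.~\eqref{radial}. Each is $r^{\pm(\nu+1/2)+\varsigma+i\epsilon}$ times a function that is single-valued at large $|r|$. Here $\nu$ is the renormalized angular momentum.

We use the near-far factorization of Refs.~\cite{IZ,SZI}. Write the ingoing solution as $\mathcal Y_++\mathcal Y_-$, with one term for each exponent, and define $\mathcal K$ by
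\begin{equation}\label{Kdef}
ie^{i\pi\nu}\,\mathcal K=\frac{\text{outgoing amplitude of }\mathcal Y_-\text{ at infinity}}{\text{outgoing amplitude of }\mathcal Y_+\text{ at infinity}} .
\end{equation}
This ratio does not depend on normalizations or on the origin of $r$. It is also the same for every radiative quantity built linearly from the solution with single-valued coefficients.

To express $\mathcal K$ as a response, we compare with the Coulomb waves
\[
R^\nu=r^{\nu-s}e^{-i\omega r}\,{}_1F_1(\nu+1-s+i\epsilon;\,2\nu+2;\,2i\omega r).
\]
The outgoing amplitude of $R^{-\nu-1}$ is $ie^{i\pi\nu}C_s$ times that of $R^\nu$, where
\begin{equation}\label{Cs}
C_s=(2\omega)^{2\nu+1}\frac{\Gamma(-2\nu)\,\Gamma(\nu+1-s+i\epsilon)}{\Gamma(2\nu+2)\,\Gamma(-\nu-s+i\epsilon)} .
\end{equation}
The combination $R^\nu+F R^{-\nu-1}$ behaves as $r^{\nu-s}(1+Fr^{-2\nu-1})$ for $\omega r\ll1$. We therefore define
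\begin{equation}\label{Fdef}
{}_sF_{lm}=\mathcal K/C_s,\qquad s=\pm1,\pm2,\qquad |s|\le l,
\end{equation}
with $\varsigma$ of the same sign as $s$. There is one such function for each family.

For the low-frequency expansion we continue $l$ to a nearby non-integer $\ell=l+\eta$, as in Refs.~\cite{LC,BCB,SZI}. This is done in the displayed terms of Eq.~\eqref{lambda}, with the remainder held fixed. The expansion coefficients have poles at $\eta=0$, which we subtract order by order:
\begin{equation}\label{ren}
{}_sF^{\rm ren}_{lm}(r)=\big[\,r^{-2(\nu-l)}\,{}_sF_{\ell m}\big]_{\eta^0},\qquad
{}_sk_{lm}=\tfrac12\,\mathrm{Re}\,{}_sF^{\rm ren}_{lm}.
\end{equation}
The residue of the leading pole fixes the coefficient of $\ln r$, while additive constants depend on this prescription. Our $F$ and $k$ have the dimension of $(\text{length})^{2l+1}$. For non-extremal BHs, those of Ref.~\cite{BCB} are divided by $L^{2l+1}$.

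\section{Response of a non-extremal Kerr--Newman black hole}\label{sec:nonext}

\subsection{Floquet solutions of the radial system}\label{sec:floquet}

This subsection holds for all $L\ge0$. Put $x=r-r_-$ and $\chi=xU+Z$. Then Eq.~\eqref{radial} reads
\begin{align*}
\partial_xZ&=(\lambda-\varsigma-i\epsilon q^2+\tfrac12q^2\Omega L)U-q^2\Omega\chi,\\
q^2x(x-L)\partial_xU&=q^2\big[(2\varsigma-1+2i\epsilon)(x-\tfrac12L)+2iK_0\big]U\\
&\quad+(\lambda+\varsigma+i\epsilon q^2+\tfrac12q^2\Omega L)Z+q^2\Omega(x-L)\chi .
\end{align*}
Insert $\chi=\sum\chi_y\,x^{y+\varsigma+i\epsilon}$ and $U=\sum U_y\,x^{y+\varsigma+i\epsilon-1}$, with $y$ running in unit steps. Using the first equation to eliminate $\chi_{y-1}$ from the second, we obtain
\begin{equation}\label{rec}
A_+\chi_y-B_+U_y=-q^2\Omega\,\chi_{y-1},\qquad
B_-\chi_y-\delta A_-U_y=q^2T\,U_{y+1},
\end{equation}
where
\[
A_\pm=y\pm\varsigma+i\epsilon,\qquad B_\pm=y\pm\lambda+i\epsilon\delta+\tfrac12q^2\Omega L,\qquad T=L(y+\tfrac12)+2iK_0 .
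\]
The determinant of the left-hand sides is $q^2D=B_+B_--\delta A_+A_-$, with
\begin{equation}\label{D}
D=y^2+\Omega Ly-\frac{\lambda^2-\frac94\delta}{q^2}+\delta\epsilon^2+i\epsilon\delta\Omega L+\tfrac14q^2\Omega^2L^2 .
\end{equation}

Define $\xi_\pm(y)$ by $TU_{y+1}=\xi_+\chi_y$ and $\Omega\chi_{y-1}=\xi_-U_y$, and set
\[
D_\pm=D-B_\pm\xi_\pm,\qquad N_\pm=B_\pm-q^2\xi_\mp .
\]
Solving Eq.~\eqref{rec} at a single site gives two continued fractions,
\begin{equation}\label{cf}
\xi_+(y-1)=\Omega\,T(y-1)\frac{N_-(y)}{D_+(y)},\qquad
\xi_-(y+1)=\Omega\,T(y)\frac{N_+(y)}{D_-(y)},
\end{equation}
together with the ratios
\begin{equation}\label{ratios}
\frac{\chi_y}{\chi_{y-1}}=\frac{2i\omega A_-}{D_+},\qquad \frac{U_y}{U_{y+1}}=\frac{A_+T}{D_-}.
\end{equation}

We take $\xi_+$ bounded as $y\to+\infty$ and $\xi_-$ bounded as $y\to-\infty$. To see that these exist and are unique, consider sites where $|D|\ge c\,(1+|y|)^2$. Since $A_\pm$, $B_\pm$ and $T$ grow at most linearly, each map in Eq.~\eqref{cf} sends a disc $|\xi|\le C|\omega|$ into itself. Its derivative is
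\[
\Omega T\delta A_+A_-/D_\pm^2=\mathcal O\big(\omega/(1+|y|)\big).
\]
The maps are thus contractions for large $|y|$, and at all such sites when $\omega$ is small. Hence $\xi_\pm$ are analytic in the parameters there, and Eq.~\eqref{cf} continues them meromorphically to the remaining sites. Moreover $\xi_\pm=\Omega L+\mathcal O(1/y)$, which cancels the linear term in Eq.~\eqref{D}:
\begin{equation}\label{Dasym}
D_\pm=y^2+\mathcal O(1).
\end{equation}

The two half-line solutions join at the site $y$ exactly when
\begin{equation}\label{floquet}
\mathcal E(y)\equiv\frac{N_+N_--\delta A_+A_-}{q^2}=D-B_+\xi_+-B_-\xi_-+q^2\xi_+\xi_-=0 .
\end{equation}
By Eqs.~\eqref{ratios} and \eqref{Dasym}, the resulting Laurent series converges for $L<|x|<\infty$.

At $\omega=0$ we have $\mathcal E=D=y^2-(\ell+\frac12)^2$. For $2\ell\notin\mathbb Z$ and small $\omega$, there is therefore one simple zero near each of $\pm(\ell+\frac12)$, analytic in $\omega$. The trace of the system \eqref{radial} integrates to $2\pi i(2\varsigma-1+2i\epsilon)$ around a large circle. By Liouville's formula the sum of the two zeros is an integer, and by continuity it is zero. We denote them by $\pm y_0$, with $y_0=\nu+\frac12$.

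For $y=\pm y_0$, Eq.~\eqref{Dasym} guarantees the absolute convergence of
\begin{equation}\label{Pi}
\Pi_\pm(y)=\prod_{k=1}^\infty\frac{k(k\pm2y)}{D_\pm(y\pm k)} .
\end{equation}
The functions $D$, $B_\pm$ and $T$ do not involve the sign of $\varsigma$. Hence neither do $\xi_\pm$, $N_\pm$, $\Pi_\pm$ and $\nu$.

\subsection{Tidal response from the Floquet solutions}

The following derivation holds for any $\omega$ and $\lambda$, including the physical eigenvalues, provided that $\pm y_0$ solve Eq.~\eqref{floquet}, $2y_0\notin\mathbb Z$, and the denominators and Gamma functions below are finite and non-zero. These conditions are met for $2\ell\notin\mathbb Z$ and small $\omega$.

We read the connection coefficients from the late terms of the series, an idea used for Heun-type equations in Refs.~\cite{SS,LN}. It requires two standard Abelian theorems:
\begin{itemize}
\item[(A1)] If $c_n\sim Cn^{p-1}$ with $\mathrm{Re}\,p>0$, then $\sum c_nw^n\sim C\,\Gamma(p)(1-w)^{-p}$ as $w\to1^-$.
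\item[(A2)] If $c_n\sim Cn^{p}/n!$, then $\sum c_nw^n\sim Cw^pe^w$ as $w\to+\infty$.
\end{itemize}
For $y=\pm y_0$, normalize the Floquet solution by $\chi_y=1$, so that $U_y=A_+/N_+$.

\emph{Infinity.} From Eq.~\eqref{ratios}, as $n\to\infty$,
\[
\chi_{y+n}\sim\frac{(2i\omega)^n\,(y+1-\varsigma+i\epsilon)_n}{n!\,(1+2y)_n}\,\Pi_+(y).
\]
Apply (A2) along $\arg x=-\pi/2$. It gives $\chi\sim o(y)\,(2i\omega)^{-\varsigma+i\epsilon}x^{2i\epsilon}e^{2i\omega x}$, where
\begin{equation}\label{o}
o(y)=(2i\omega)^{-y}\,\frac{\Gamma(1+2y)}{\Gamma(y+1-\varsigma+i\epsilon)}\,\Pi_+(y).
\end{equation}
The incoming and outgoing solutions keep their asymptotic forms throughout $-\pi/2\le\arg x\le0$ (Ref.~\cite{Olver}, Chapter 7). Thus $o(y)$ is also the outgoing amplitude on the real axis, up to a common factor.

\emph{Horizon.} Put $\tau=2K_0/L$. From Eq.~\eqref{ratios},
\begin{equation}\label{tail}
U_{y-n}\sim U_y\,L^n\,\frac{(1-y-\varsigma-i\epsilon)_n\,(\frac12-y-i\tau)_n}{n!\,(1-2y)_n}\,\Pi_-(y).
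\end{equation}
This behaves as $L^nn^{p-1}$, with $p=\frac12-\varsigma-2iK(r_+)/L$. Near $r_+$, every solution is the sum of an analytic one and a multiple of the solution with $U\sim(x-L)^{-p}$. We apply (A1), after differentiating twice if $\varsigma=3/2$. Up to a common factor, the coefficient of the non-analytic solution is
\begin{equation}\label{h}
h(y)=\frac{L^y}{\Gamma(\frac12-y-i\tau)}\cdot\frac{\Gamma(1-2y)}{\Gamma(-y-\varsigma-i\epsilon)}\cdot\frac{\Pi_-(y)}{N_+(y)} .
\end{equation}

The ingoing solution is the combination in which this coefficient cancels. Hence
\[
ie^{i\pi\nu}\mathcal K=-\frac{h(y_0)}{h(-y_0)}\,\frac{o(-y_0)}{o(y_0)} .
\]
Equation~\eqref{floquet} gives $N_+(-y_0)=\delta(\nu-1-i\epsilon)(\nu+2-i\epsilon)/N_-(-y_0)$. Using this and the reflection formula, we find for both signs of $\varsigma$
\begin{equation}\label{Kexact}
\mathcal K=-\delta\,(2\omega)^{2\nu+1}\,\mathcal H\,\mathcal N\,\mathcal P\,
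\frac{\sin\pi(\nu+i\epsilon)\,\sin\pi(\nu-i\epsilon)}{[\sin(2\pi\nu)\,\Gamma(2\nu+1)\Gamma(2\nu+2)]^2},
\end{equation}
where
\begin{gather}
\mathcal H=L^{2\nu+1}\frac{\Gamma(\nu+1-i\tau)}{\Gamma(-\nu-i\tau)},\qquad
\mathcal P=\prod_\pm\Gamma(\nu\pm i\epsilon)\,\Gamma(\nu+3\pm i\epsilon),\label{H}\\
\mathcal N=-\frac{1}{N_+(y_0)\,N_-(-y_0)}\,\frac{\Pi_+(-y_0)\,\Pi_-(y_0)}{\Pi_+(y_0)\,\Pi_-(-y_0)} .\label{N}
\end{gather}
Dividing by Eq.~\eqref{Cs} yields the response to all orders in the frequency:
\begin{equation}\label{exact}
\boxed{\;{}_sF_{lm}=-\frac{\sin\pi(\nu+i\epsilon)}{\sin2\pi\nu}\,
\frac{(-1)^s\,\delta\,\mathcal H\,\mathcal N\,\mathcal P}{\Gamma(2\nu+1)\Gamma(2\nu+2)\,\Gamma(\nu+1-s+i\epsilon)\Gamma(\nu+1+s-i\epsilon)}\;}
\end{equation}

Since $\mathcal K$ is the same for both signs of $\varsigma$, we have ${}_{-s}F_{lm}/{}_sF_{lm}=C_s/C_{-s}$. For real $\nu$ this is a pure phase. The dependence on the sign of the spin-weight is therefore only a normalization of the reference waves.

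The definition \eqref{Fdef} reduces to the usual one for static tides. At $\omega=0$ and $\varsigma=3/2$, the ratio of the decaying to the growing term in $\chi$ is $-h(y_0)/h(-y_0)={}_1F_{\ell m}$. Inverting Eq.~\eqref{tilde} gives $\Psi_0\propto(Z+q^2xU)/r^4$ at large $r$. Its leading coefficient is $\chi_y-\delta U_y=\chi_y(\lambda-\frac32)/(y-\frac32)$. The ratio in $\Psi_0$ is thus $-\frac{\ell-1}{\ell+2}\,{}_1F_{\ell m}={}_2F_{\ell m}$, as required.

\subsection{Dynamical tidal deformation and dissipation}\label{sec:lin}

Appendix~\ref{app:lin} shows that
\begin{equation}\label{firstorder}
\nu=\ell+\mathcal O(\omega^2),\qquad
\mathcal N=\frac{1+\varrho\,c_\ell+\mathcal O(\omega^2)}{(\ell+1+\kappa)^2},
\end{equation}
where
\[
c_\ell=\frac{(2\ell+1)\,\kappa}{\ell(\ell+1)}\Big[\frac{\kappa}{\ell(\ell+1)}-\frac{2q^2}{2\kappa+1}\Big].
\]
Keeping $K_0$ unexpanded inside $\mathcal H$, Eq.~\eqref{exact} becomes
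\begin{equation}\label{generic}
{}_sF_{\ell m}=-(-1)^s\frac{W_s\,\mathcal H|_{\nu=\ell}}{2\cos\pi\ell}
\big[1+i\pi\epsilon\cot\pi\ell+i\epsilon\,g_s+\varrho\,c_\ell+\mathcal O(\omega^2)\big].
\end{equation}
Here $g_s=\psi(\ell+1+s)-\psi(\ell+1-s)$ and
\begin{equation}\label{W}
W_s=\frac{\delta\,[\Gamma(\ell)\Gamma(\ell+3)]^2}{(\ell+\frac12+\lambda_0)^2\,\Gamma(2\ell+1)\Gamma(2\ell+2)\,\Gamma(\ell+1-s)\Gamma(\ell+1+s)} .
\end{equation}
At integer $l$, $W_s$ is finite and positive. Indeed, $(l+\frac12)^2-\lambda_0^2=\delta(l-1)(l+2)$, and $\lambda_0=\frac32$ for $l=1$.

Let $am\ne0$. The only pole in Eq.~\eqref{generic} is $\pi\cot\pi\ell=1/\eta+\mathcal O(\eta)$. At $\ell=l$ we have
\begin{equation}\label{Hl}
\mathcal H=-2i(-1)^lK_0\,P_l,\qquad \partial_\ell\ln\mathcal H=2\ln r_0-i\pi\coth\pi\tau,
\end{equation}
with
\[
P_l=\prod_{j=1}^l(j^2L^2+4K_0^2),\qquad r_0=L\exp\big[\mathrm{Re}\,\psi(l+1+i\tau)\big].
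\]
Define also $b_s=\frac12(\partial_\ell\ln W_s+g_s)$ at $\ell=l$, that is,
\[
b_s=\psi(l)+\psi(l+3)-\psi(2l+1)-\psi(2l+2)-\psi(l+1-s)-\frac{\lambda_0+q^2(l+\frac12)}{\lambda_0(l+\frac12+\lambda_0)} .
\]
The subtraction \eqref{ren} then gives the complete response through linear order:
\begin{equation}\label{Fren}
{}_sF^{\rm ren}_{lm}=i(-1)^sW_sK_0P_l\Big[1+\pi\epsilon\coth\pi\tau+\varrho\,c_l-2i\epsilon\Big(\ln\frac r{r_0}-b_s\Big)\Big]+\mathcal O(\omega^2).
\end{equation}
At $\omega=0$ it is imaginary and proportional to $am$, as found in Ref.~\cite{CKPS}. The first three terms in the bracket give the dissipation. The last gives the TLNs:
\begin{equation}\label{love1}
\boxed{\;{}_sk_{lm}=(-1)^s\,W_s\,(2M\omega)\,K_0\prod_{j=1}^l(j^2L^2+4K_0^2)\,\Big[\ln\frac r{r_0}-b_s\Big]+\mathcal O(\omega^2)\;}
\end{equation}
At this order $K_0$ may be replaced by $-am$. The TLNs of both families are therefore non-zero for every charge and multipole, already at first order in $a$. Changing $s$ to $-s$ only rescales $r$ by a constant.

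As $Q\to0$, take the gravitational family with $s=\pm2$ or the electromagnetic family with $s=\pm1$. Then
\[
W_s\to\frac{(l+s)!\,(l-s)!}{(2l)!\,(2l+1)!},
\]
and the static part of Eq.~\eqref{Fren} is that of Ref.~\cite{BCB}. For $l=2$ and $\kappa=-2$ we get $\varrho\,c_2\to\frac{10}{9}ma\omega$, which agrees with the MST result in Eq.~(11) of Ref.~\cite{Vanhove}. The spin dependence of the logarithm and of the digamma term agrees with Eqs.~(15) and (16) there.

Our logarithmic coefficient differs from that of Ref.~\cite{BCB}, which is proportional to $s-1$. In the near-zone equation used there, the radial exponent shifts at order $\omega$, whereas the exact exponent does not. The terms omitted from that equation thus contribute at the order being computed.

\subsection{Axisymmetric tides and non-rotating black holes}

Now let $am=0$. Then $K_0$ and $\tau$ are of order $\omega$, and the TLNs require the next order. By the reflection formula, Eq.~\eqref{exact} can be written as
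\[
r^{-2(\nu-l)}\,{}_sF_{\ell m}=(-1)^s\,\frac{\sin\pi(\nu+i\epsilon)\,\sin\pi(\nu+i\tau)}{\pi\sin2\pi\nu}\;\mathcal Z,
\]
where, by Eq.~\eqref{firstorder},
\[
\mathcal Z=L^{2l+1}(L/r)^{2\eta}\,\Gamma(\ell+1)^2\,W_s\,\big[1+i\epsilon g_s+\mathcal O(\omega^2)\big].
\]
Appendix~\ref{app:poles} shows that the $\omega^2$ coefficients of $\nu$ and $\mathcal N$ have no pole at $\eta=0$. The same is then true of $\mathcal Z$.

Write $\nu=\ell+\nu_2\epsilon^2+\dots$. Through order $\omega^2$, the trigonometric factor equals
\[
\frac{i(\epsilon+\tau)}2+\frac{\nu_2\epsilon^2}2-\frac{\epsilon\tau}{2\eta}+\mathcal O(\eta).
\]
The unknown second-order term of $\mathcal Z$ multiplies only the $\mathcal O(\eta)$ part, and so drops out. At first order the response is $i(-1)^sW_s(l!)^2L^{2l}K(r_+)$, which is imaginary. At second order,
\begin{equation}\label{love2}
{}_sk_{lm}=(-1)^sW_s\,(l!)^2L^{2l}\Big\{\epsilon K_0\Big[\ln\frac r{r_0}-b_s\Big]+\frac{L\epsilon^2}{4}(\mathrm{Re}\,\nu_2-g_s)\Big\}+\mathcal O(\omega^3),
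\end{equation}
with $r_0=Le^{\psi(l+1)}$ and $\epsilon K_0=2M(2M^2-Q^2)\omega^2$.

The coefficient of the logarithm is again that of Eq.~\eqref{love1}, and it never vanishes. The number $\nu_2$ follows from Eq.~\eqref{floquet}. It affects only the additive constant, and we do not evaluate it. For $a=0$ and $|Q|\to M$, the coefficient of the logarithm tends to zero as $\delta^{\,l+1}$ for $\lambda_0>0$ and as $\delta^{\,l-1}$ for $\lambda_0<0$. This is consistent with the vanishing found in Ref.~\cite{GS}.

\section{Dynamical Love numbers of an extremal Kerr--Newman black hole}\label{sec:ext}

Let $L=0$, so that $a^2+Q^2=M^2$ with $a\neq0$. Section~\ref{sec:floquet} and Eq.~\eqref{o} remain valid, and only the horizon amplitude has to be recomputed.

The point $x=0$ is now an irregular singular point of rank one. One solution has an asymptotic power series there, and the other carries the factor $e^{w}$ with $w=-2iK_0/x$. The solution that is recessive on the ray $w>0$ keeps its power series in a sector containing the positive real axis~\cite{Olver}. It is therefore the ingoing solution, and we must cancel the exponential growth along this ray.

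Since $T=2iK_0$, Eq.~\eqref{tail} is replaced by
\[
U_{y-n}\sim U_y\,\frac{(-2iK_0)^n\,(1-y-\varsigma-i\epsilon)_n}{n!\,(1-2y)_n}\,\Pi_-(y).
\]
By (A2), the growing term has the coefficient \eqref{h} with its first factor replaced by $(-2iK_0)^y$, on the principal branch. Consequently, Eqs.~\eqref{Kexact} and \eqref{exact} hold at extremality with
\begin{equation}\label{Hext}
\mathcal H=(-2iK_0)^{2\nu+1}.
\end{equation}
By Stirling's formula, this is the $L\to0$ limit of Eq.~\eqref{H}.

Equation~\eqref{Hl} now holds with $P_l=(2K_0)^{2l}$, $r_0=2|K_0|$, and $\coth\pi\tau$ replaced by $\mathrm{sgn}\,K_0$. For $m\ne0$, Eqs.~\eqref{Fren} and \eqref{love1} follow with the same replacements. In particular, the logarithm survives at extremality.

For $m=0$ we have $K_0=(M^2+a^2)\omega$. By Eq.~\eqref{Hext}, the response is $\omega^{2\ell+1}$ times a series in $\omega$ and $\ln\omega$, so no lower power is present. Equation~\eqref{generic} gives the first two terms of this series. The term of order $\omega^{2l+1}$ is imaginary, and the next one gives
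\begin{equation}\label{love3}
{}_sk_{l0}=(-1)^sW_s\,M\,[2(M^2+a^2)]^{2l+1}\,\omega^{2l+2}\Big[\ln\frac{r}{2(M^2+a^2)\omega}-b_s\Big].
\end{equation}
The corrections are of order $\omega^{2l+3}$ times powers of $\ln\omega$. The axisymmetric TLNs of an extremal BH thus vanish through order $\omega^{2l+1}$, and no further. For a quadrupolar tide they begin at $\omega^6$.

\section{Conclusions}\label{sec:concl}

We have solved the connection problem for coupled gravitational and electromagnetic tides on a KN BH. With the definitions of Section~\ref{sec:def}, the results are as follows.
\begin{itemize}
\item The response of each family is given to all orders in $\omega$ by Eq.~\eqref{exact}. The horizon factor is Eq.~\eqref{H} for non-extremal BHs and Eq.~\eqref{Hext} for extremal ones.
\item The responses for $s$ and $-s$ differ only by the explicit factor $C_s/C_{-s}$.
\item For $am\neq0$, Eq.~\eqref{Fren} gives both deformation and dissipation through linear order in $\omega$.
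\item In every case the TLNs become non-zero at a finite order in $\omega$, listed in Table~\ref{tab}. At that order,
\[
\frac{d\,{}_sk_{lm}}{d\ln r}=(-1)^sW_s\,(2M\omega)\,K_0\prod_{j=1}^l\big[j^2(r_+-r_-)^2+4K_0^2\big].
\]
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Black hole & Tide & Leading dissipation & Leading TLN\\ \hline
Non-extremal or extremal & $am\ne0$ & $\omega^0$ & $\omega$, Eq.~\eqref{love1}\\
Non-extremal & $am=0$ & $\omega$ & $\omega^2$, Eq.~\eqref{love2}\\
Extremal, $a\neq0$ & $m=0$ & $\omega^{2l+1}$ & $\omega^{2l+2}$, Eq.~\eqref{love3}\\ \hline
\end{tabular}
\caption{Lowest non-vanishing orders of the imaginary and real parts of the response, for both families and all multipoles.}
\label{tab}
\end{table}

Two questions are left open. The extremal Reissner--Nordstr\"om BH is not covered, because the transformation \eqref{tilde} is singular at $|Q|=M$. Also, our response refers to the separated angular basis. Converting it into worldline Wilson coefficients, with their additive constants, would require a matching like that of Ref.~\cite{CSHS}.

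\appendix

\section{Separation of the coupled equations}\label{app:sep}

Put $\Xi=\Delta+b^2=z\bar z-M(z+\bar z)+Q^2$. Multiplying out the matrices gives $\mathsf{XX}'=\mathsf X'\mathsf X=-\Xi$ and
\begin{align*}
\mathsf{PX}'+\mathsf{XP}'&=3(\bar z-M)-(z-M)\sigma+2i\omega z\bar z,\\
\mathsf P'\mathsf X+\mathsf X'\mathsf P&=(\bar z-M)(3-\sigma)+2i\omega z\bar z .
\end{align*}
For a scalar function $f(z,\bar z)$,
\[
[\mathsf P,f]=-f_z\,\mathsf X\sigma+f_{\bar z}\,\sigma\mathsf X,\qquad
[\mathsf P',f]=f_z\,\sigma\mathsf X'-f_{\bar z}\,\mathsf X'\sigma .
\]
Combining these identities with Eq.~\eqref{chandra}, we obtain
\begin{align*}
\mathsf P\Big[\Big(1-\frac{r_Q}z\Big)u\Big]&=\Big(1-\frac{r_Q}z\Big)\Big(\mathsf Vv-\frac3z\mathsf Xu\Big)-\frac{r_Q}{z^2}\mathsf X\sigma u,\\
\mathsf P\Big[\frac{\mathsf X'v}{\bar z}\Big]&=\Big[\frac{3M(\bar z-r_Q)}{z\bar z}-\frac{M(z-r_Q)}{\bar z^2}\sigma+2i\omega z\Big]v-\frac M{z^2}\mathsf X(3-\sigma)u,\\
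\mathsf P'\Big[\Big(1-\frac{r_Q}{\bar z}\Big)v\Big]&=\frac{M(\bar z-r_Q)}{z^2}(3-\sigma)u-\frac1z\mathsf X'\mathsf Vv,\\
\mathsf P'\Big[\frac{\mathsf Xu}{z}\Big]&=\frac{M(\bar z-r_Q)}{z^2}(3-\sigma)u-\frac1z\mathsf X'\mathsf Vv+2i\omega\bar zu .
\end{align*}
Hence $\mathsf P\tilde u=3\tilde v+2i\omega q^2zv$ and $\mathsf P'\tilde v=-2i\omega\bar zu$. The inverse of Eq.~\eqref{tilde} is
\[
\delta\, u=\Big(1-\frac{r_Q}{\bar z}\Big)\tilde u-\frac{q^2}{\bar z}\mathsf X'\tilde v,\qquad
\delta\, v=\Big(1-\frac{r_Q}{z}\Big)\tilde v+\frac1z\mathsf X\tilde u .
\]
Substituting it gives, with $\varsigma=3/2$ in $G$,
\[
(\mathsf P-q^2\Omega\mathsf X)\tilde u=(G+\beta)\tilde v,\qquad
q^2(\mathsf P'-q^2\Omega\mathsf X')\tilde v=(\beta-G)\tilde u .
\]
The diagonal entries of $\mathsf X$ and $\mathsf X'$ turn $\mathcal L,\mathcal L'$ into $\hat{\mathcal L},\hat{\mathcal L}'$. With the product ansatz and Eq.~\eqref{angular}, the four equations reduce to
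\begin{equation}\label{R12}
(\mathcal D-q^2\Omega)R_1=(\lambda+G)R_2,\qquad q^2(\mathcal D'+q^2\Omega\Delta)R_2=(\lambda-G)R_1,
\end{equation}
which is Eq.~\eqref{radial}.

The isometry $(t,\phi)\to(-t,-\phi)$ exchanges the principal null directions and maps $\Psi_0$ to $4z^4\Psi_4/\Delta^2$. The negative spin-weights therefore obey the same equations with $(\omega,m)\to(-\omega,-m)$. In Eq.~\eqref{angular}, this change is undone by $\theta\to\pi-\theta$ and $S_2\to-S_2$, so $\lambda$ is unaltered. In Eq.~\eqref{R12} we make the same change and set $(R_1,R_2)=e^{-i\int K\,dr/\Delta}(Z,U)$. The result is Eq.~\eqref{radial} with $\varsigma=-3/2$.

\section{Expansion to linear order in the frequency}\label{app:lin}

\subsection{The angular eigenvalue}

Let $Y_1,Y_2$ be the polar parts of the normalized harmonics of spin-weights $1$ and $2$. At $\omega=0$ they obey $\mathcal LY_1=\mu Y_2$ and $\mathcal L'Y_2=-\mu Y_1$, with $\mu^2=(l-1)(l+2)$. The eigenvectors of Eq.~\eqref{angular} are then $(Y_1\cos\varphi,\,Y_2\sin\varphi)$, where $\cos2\varphi=3/(2\lambda_0)$ and $\sin2\varphi=q\mu/\lambda_0$. For fixed $m$ the eigenvalues are simple. The frequency enters through a bounded perturbation, so they are analytic at $\omega=0$.

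We use $\langle Y_s|\cos\theta|Y_s\rangle=-ms/[l(l+1)]$. Together with $[\mathcal L,\cos\theta]=-\sin\theta$, this gives $\langle Y_2|\sin\theta|Y_1\rangle=-m\mu/[l(l+1)]$. The first-order shift is
\begin{align*}
\lambda_1&=-\frac{am\omega}{\delta\,l(l+1)}\big[2q^2(\cos^2\varphi-2\sin^2\varphi)+q(1+q^2)\mu\sin2\varphi\big]\\
&=-\frac{q^2\varrho}{2\lambda_0}\Big[1+\frac{\kappa^2}{l(l+1)}\Big],
\end{align*}
which proves Eq.~\eqref{lambda}.

\subsection{The exponent and the infinite products}

Put $D_0(y)=y^2-(\ell+\frac12)^2$ and $f(w)=\Omega(Lw-2iam)(w^2-\kappa^2)$. To first order in $\omega$, Eqs.~\eqref{D} and \eqref{cf} give
\begin{gather*}
D=D_0+\Omega Ly+\varrho\Big[1+\frac{\kappa^2}{\ell(\ell+1)}\Big],\qquad
B_\pm\xi_\pm=\frac{f(y\pm\frac12)}{D_0(y\pm1)},\\
\xi_+=\frac{\Omega T(y)\,(y+1-\lambda_0)}{D_0(y+1)},\qquad
\xi_-=\frac{\Omega T(y-1)\,(y-1+\lambda_0)}{D_0(y-1)} .
\end{gather*}
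Since $-iam\Omega=\varrho$,
\[
\frac{f(\ell+1)}{2(\ell+1)}-\frac{f(\ell)}{2\ell}=\Omega L(\ell+\tfrac12)+\varrho\Big[1+\frac{\kappa^2}{\ell(\ell+1)}\Big].
\]
Thus $\mathcal E(\ell+\frac12)=\mathcal O(\omega^2)$, and so $\nu=\ell+\mathcal O(\omega^2)$.

At first order, $(D_\pm-D_0)/D_0$ is rational in $y$, has simple poles and decays as $y^{-2}$. The identity just obtained, and its image under $\ell\to-\ell-1$, make the residues cancel in adjacent pairs:
\begin{align*}
\frac{D_+-D_0}{D_0}&=I\Big[\frac1{y-y_0+1}-\frac1{y-y_0}\Big]+\tilde I\Big[\frac1{y+y_0+1}-\frac1{y+y_0}\Big],\\
\frac{D_--D_0}{D_0}&=J\Big[\frac1{y-y_0}-\frac1{y-y_0-1}\Big]+\tilde J\Big[\frac1{y+y_0}-\frac1{y+y_0-1}\Big].
\end{align*}
Here
\[
I=\frac{f(\ell)}{2\ell(2\ell+1)},\qquad J=\frac{f(\ell+1)}{2(\ell+1)(2\ell+1)},
\]
and a tilde denotes $\ell\to-\ell-1$ at fixed $\kappa$. The sums in $\ln\Pi_\pm$ telescope:
\begin{align*}
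\ln\Pi_+(y_0)&=I+\frac{\tilde I}{2\ell+2},& \ln\Pi_+(-y_0)&=\tilde I-\frac{I}{2\ell},\\
\ln\Pi_-(y_0)&=J-\frac{\tilde J}{2\ell},& \ln\Pi_-(-y_0)&=\tilde J+\frac{J}{2\ell+2}.
\end{align*}
The logarithm of the ratio of products in Eq.~\eqref{N} is therefore
\[
\frac{f(\ell+1)+f(-\ell-1)}{4(\ell+1)^2}-\frac{f(\ell)+f(-\ell)}{4\ell^2}=\frac{\varrho\,\kappa^2(2\ell+1)}{\ell^2(\ell+1)^2}.
\]
For the remaining factors, we use
\[
\lambda_1+q^2\varrho\,\frac{\ell+\kappa}{\ell}=(\ell+1+\kappa)\,\gamma,\qquad
\gamma=\frac{q^2\varrho\,(2\ell+1)\kappa}{(2\kappa+1)\,\ell(\ell+1)},
\]
which gives
\[
\pm N_\pm(\pm y_0)=(\ell+1+\kappa)\big(1+\gamma\pm\tfrac12q^2\Omega L\big)\pm i\epsilon\delta .
\]
Hence $-N_+(y_0)N_-(-y_0)=(\ell+1+\kappa)^2(1+2\gamma)$, and Eq.~\eqref{firstorder} follows.

\section{Absence of further poles at integer multipole}\label{app:poles}

We show that the Taylor coefficients of $\nu$ and $\mathcal N$ are regular at $\ell=l$ through order $\omega^{2l}$. Since $l\ge1$, this covers the second order.

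By Eq.~\eqref{cf}, the $\omega^j$ coefficient of $\xi_\pm(y)$ contains $1/D_0$ only at $y\pm1,\dots,y\pm j$. At $\ell=l$, the two zeros of $D_0$ are $n=2l+1$ steps apart. Hence $\nu$, $N_+(y_0)$, $N_-(-y_0)$, $\Pi_+(y_0)$ and $\Pi_-(-y_0)$ are regular through order $\omega^{2l}$. The last four are non-zero at $\omega=0$.

It remains to treat $\Pi_+(-y_0)$ and $\Pi_-(y_0)$, which run past the other zero. Put $y_k=k-y_0$. The factors of $\Pi_+(-y_0)$ with $k>n$ are regular. For the others, consider Eq.~\eqref{rec} on the sites $y_1,\dots,y_n$, with $\chi=0$ to the left and $TU_{y_n+1}=\xi_+\chi_{y_n}$ on the right. Computing its determinant by elimination from either end gives
\[
\prod_{k=1}^nD_+(y_k)=\check{\mathcal E}(y_n)\prod_{k=1}^{n-1}\check D_-(y_k),
\]
where a check means that $\xi_-$ is started from zero at $y_1$.

The factors $\check D_-(y_k)$ are regular and non-zero. The function $\check{\mathcal E}(y)$, with $\xi_-$ started at $y-2l$, is analytic near $y=l+\frac12$, $\ell=l$, $\omega=0$, and it agrees with $\mathcal E(y)$ through order $\omega^{2l}$. Through that order, it is thus $y-y_0$ times a regular non-vanishing function. The factor $y_n-y_0$ cancels against the numerator $n(n-2y_0)=n(y_n-y_0)$ in Eq.~\eqref{Pi}. So $\Pi_+(-y_0)$ is regular through order $\omega^{2l}$. Exchanging left and right gives the same conclusion for $\Pi_-(y_0)$.

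\end{document}
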